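\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Polarizations and the complexity of partitions]
{Polarizations and the complexity of partitioning Cohen--Macaulay complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that it is NP-complete to decide whether a triangulated ball of
dimension $d\geq 3$ is partitionable. This proves the conjecture of
Kleinschmidt and Onn that partitionability is NP-complete for pseudomanifolds,
and answers the question of Woodroofe whether it is NP-complete for
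Cohen--Macaulay complexes. We also show that Stanley's inequality is
NP-complete to decide for Cohen--Macaulay monomial ideals in $15$ variables. By
polarization, partitionability of Cohen--Macaulay complexes is then NP-complete
in fixed codimension as well.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\Delta$ be a pure simplicial complex. A \emph{partition} of $\Delta$ is a
decomposition
\[
\Delta=\bigsqcup_{F}\,[R_F,F],\qquad [R,F]=\{\sigma: R\subseteq\sigma\subseteq F\},
\]
where $F$ runs through the facets. If there is one, $\Delta$ is called
\emph{partitionable}. The algebraic counterpart is a \emph{Stanley
decomposition} of $S/I$, where $I$ is a monomial ideal in a polynomial ring $S$
over a field $K$. This is a decomposition of $S/I$ into finitely many
\emph{Stanley spaces} $uK[Z]$, with $u$ a monomial and $Z$ a set of variables.
The dimension of $uK[Z]$ is $|Z|$, and $\sdepth S/I$ is the largest possible
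value of the smallest dimension in such a decomposition. Herzog, Soleyman Jahan
and Yassemi \cite[Corollary 4.5]{HJY} proved that a Cohen--Macaulay complex is
partitionable if and only if its Stanley--Reisner ring satisfies Stanley's
inequality $\sdepth\geq\depth$.

Stanley conjectured that all Cohen--Macaulay complexes are partitionable.
Duval, Goeckner, Klivans and Martin \cite{DGKM} found a counterexample, and so
one would like to know which of them are. In 1995 Kleinschmidt and Onn
\cite[Section 5]{KO} conjectured that partitionability is NP-complete, and that
it remains so for pseudomanifolds. Woodroofe \cite{W} recently proved the first
assertion in every dimension $\geq 2$. His complexes are neither
pseudomanifolds nor Cohen--Macaulay, and he asks \cite[Question 6.1]{W} whether
the problem is NP-complete for Cohen--Macaulay complexes. For shellability,
hardness is due to Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW},
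and for balls to Pat\'ak and Tancer \cite{PT}. These results do not decide our
problem, because a non-shellable complex may well be partitionable.

Our main result, Theorem \ref{balls}, says that partitionability is NP-complete
for triangulated balls of any fixed dimension $d\geq 3$. A ball is a
pseudomanifold and is Cohen--Macaulay over every field, so this settles both
problems. In Theorems \ref{fifteen} and \ref{codim} we fix the number of
variables and the codimension instead of the dimension. It follows that, unless
$\mathrm P=\mathrm{NP}$, the Stanley depth cannot be computed in polynomial time
even for Cohen--Macaulay ideals in $15$ variables.

We use two results from the paper \cite{SJ} of Soleyman Jahan, who showed that
prime filtrations can be polarized and that polarization preserves the number
of facets. Thus one may build decompositions in few variables and read them as
partitions afterwards. In Section 1 we apply this to a small monomial quotient
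which can be decomposed only after one of several monomials has been added to
it. In the simplest case its polarization is the relative complex of
\cite[Remark 3.6]{DGKM}. As in \cite{W}, our reductions make many small pieces
compete for shared faces.

Section 2 collects some facts on partitions of balls and shellings of discs,
and Section 3 contains the proof of the main result. There we also note that
the bound $d\geq3$ is best possible for pseudomanifolds. In the last section we
store a graph in the exponents of a monomial ideal and then polarize.

Complexes are given by their lists of facets, and exponents are written in
unary. A \emph{pseudomanifold} is a pure, strongly connected complex in which
each face of codimension one lies in at most two facets. Partitionability is in
NP by \cite{N}. To show that it is NP-complete for a class of complexes, we
give a polynomial reduction whose outputs all lie in that class.

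\section{A monomial quotient and its polarization}

We identify a Stanley space with the set of its monomials. For $r\geq1$ let
$S_r=K[x,w,y_1,z_1,\ldots,y_r,z_r]$, and set
\begin{align*}
I_r&=\sum_k(z_kw,\;x^2z_k,\;y_k^2w)+\sum_{k\neq l}(y_k,z_k)(y_l,z_l),\\
J_r&=I_r+(x^2,\;xw)+\sum_k(xy_k,\;y_k^2,\;y_kz_k).
\end{align*}
Let $G_r$ be the set of monomials in $J_r\setminus I_r$. They all have degree
$\geq2$. A monomial outside $I_r$ involves at most one index $k$. Sorting by
the exponents of $z_k$ and $y_k$, we see that $G_r$ is the disjoint union of
$x^2K[x]$, $xwK[x,w]$ and, for $k=1,\ldots,r$, the spaces
\begin{equation}\label{arm}
y_k^2K[x,y_k],\quad xy_kK[x,w],\quad y_kz_kK[y_k,z_k],\quad xy_kz_kK[y_k,z_k].
\end{equation}

\begin{Lemma}\label{filtration}
Adjoin to $I_r$ the monomials $xz_k,\ y_kz_k,\ y_k^2,\ xy_k$ in this order for
$k=1,\ldots,r$, and finally $x$. This gives a prime filtration of $(J_r,x)/I_r$
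whose factors have dimension $2$. Moreover, $J_r/I_r$ is Cohen--Macaulay of
dimension $2$.
\end{Lemma}

\begin{proof}
In the four steps belonging to $k$, the colon ideal is generated by the
variables outside $\{y_k,z_k\}$, $\{y_k,z_k\}$, $\{x,y_k\}$ and $\{x,w\}$,
respectively. In the last step it is generated by the variables outside
$\{x,w\}$. This proves the first assertion, and shows that $(J_r,x)/I_r$ is
Cohen--Macaulay of dimension $2$. The module
\[
(J_r,x)/J_r\cong S_r/(J_r:x)\cong K[z_1,\ldots,z_r]/(z_kz_l:k\neq l)
\]
has depth $1$. Hence $\depth J_r/I_r\geq 2$ by the depth lemma.
\end{proof}

\begin{Lemma}\label{options}
For each $v\in\{x,y_1,\ldots,y_r\}$ the set $G_r\cup\{v\}$ is a finite disjoint
union of Stanley spaces of dimension $2$.
\end{Lemma}

\begin{proof}
If $v=x$, replace $\{x\}$, $x^2K[x]$ and $xwK[x,w]$ by $xK[x,w]$. If $v=y_k$,
replace $\{y_k\}$, $x^2K[x]$ and the four spaces \eqref{arm} by
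\[
x^2K[x,y_k],\quad xy_kwK[x,w],\quad y_kK[y_k,z_k],\quad xy_kK[y_k,z_k].\qedhere
\]
\end{proof}

Now let $r=1$ and omit the index $k$. Polarizing $x^2$ to $xx'$ and $y^2$ to
$yy'$, we get
\[
I_1^p=(zw,\,xx'z,\,yy'w),\qquad J_1^p=(zw,\,xx',\,xw,\,xy,\,yy',\,yz).
\]
We write faces as words. These ideals are the Stanley--Reisner ideals of
\begin{align*}
\Sigma&=\langle xx'yy',\ xx'yw,\ xx'y'w,\ xyy'z,\ x'yy'z\rangle,\\
\Lambda&=\langle xy'z,\ x'y'z,\ x'y'w,\ x'yw\rangle.
\end{align*}
With $(x,x',y,y',z,w)=(1,8,4,5,7,9)$ this is the pair of \cite[Remark
3.6]{DGKM}. We call $\Sigma$ a \emph{bridge}. The given order of its facets is
a shelling, and shows that $\Sigma$ is a $3$-ball. Its boundary consists of the
disc $\Lambda$ and the triangles $xy'w$, $xyw$, $xyz$, $x'yz$. The interior
edges of $\Lambda$ are $y'z$, $x'y'$ and $x'w$. The minimal faces of
$\Sigma\setminus\Lambda$ are the five \emph{chords} $xx',\ xw,\ xy,\ yy',\ yz$.

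A set of faces of a pure complex will be called partitionable if it is a
disjoint union of intervals whose upper ends are facets.

\begin{Proposition}\label{bridge}
The following subsets of $\Sigma$ are partitionable:
\begin{enumerate}
\item[(a)] $(\Sigma\setminus\Lambda)\cup[x,xy'z]$;
\item[(b)] the set in {\em (a)} with the interval $[x,xy'w]$ removed;
\item[(c)] $(\Sigma\setminus\Lambda)\cup[y,x'yw]$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By \cite[Lemma 3.3]{SJ}, a colon ideal $I:u$ is prime if and only if $I^p:u^p$
is prime. Hence the filtration of Lemma \ref{filtration} polarizes to a prime
filtration of $(J_1^p,x)/I_1^p$. The squarefree monomials of this module are
the faces in (a), and the five factors give the intervals
\[
[xz,xyy'z],\ \ [yz,x'yy'z],\ \ [yy',xx'yy'],\ \ [xy,xx'yw],\ \ [x,xx'y'w].
\]
For (b) replace the last interval by $[xx',xx'y'w]$. Part (c) follows from (a)
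by the symmetry $x\leftrightarrow y$, $x'\leftrightarrow y'$,
$z\leftrightarrow w$.
\end{proof}

\begin{Remark}
The set $\Sigma\setminus\Lambda$ itself is not partitionable \cite[Remark
3.6]{DGKM}. Correspondingly $\sdepth J_1/I_1\leq 1$. Indeed, a decomposition of
$G_1$ into spaces of dimension $2$ would contain $xwK[x,w]$ and $yzK[y,z]$. It
would then also contain $x^2K[x,y]$ and $y^2K[x,y]$, which intersect. Thus
\cite[Theorem 1.6]{P}, which asserts Stanley's inequality for monomial
quotients of dimension $\leq2$, does not hold in the generality stated there.
This should be kept in mind when reading Section 4.
\end{Remark}

\section{Partitions of balls and shellings of discs}

Let $\Delta$ be a triangulated $3$-ball with a partition. We say that a facet
$F$ \emph{owns} the faces in $[R_F,F]$.

\begin{Lemma}\label{own}
Let $\sigma$ be a vertex or an edge in the boundary of $\Delta$. Then every
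facet $F\supset\sigma$ owns a triangle containing $\sigma$.
\end{Lemma}

\begin{proof}
The link of $\sigma$ is a disc or a path, so
$\sum_{\tau\supseteq\sigma}(-1)^{|\tau|}=0$. The faces $\tau\supseteq\sigma$
are partitioned by the intervals $[R_F\cup\sigma,F]$ with $F\supset\sigma$.
Such an interval contributes $1$ to the sum if $R_F\cup\sigma=F$, and $0$
otherwise. Hence for each $F\supset\sigma$ there is a vertex
$v\in F\setminus(R_F\cup\sigma)$, and $F$ owns $F\setminus\{v\}$.
\end{proof}

A \emph{channel} is a sequence of triangles $t_0,\ldots,t_s$ such that the sets
$F_i=t_{i-1}\cup t_i$ are distinct facets and each $t_{i-1}\cap t_i$ is a
boundary edge of $\Delta$.

\begin{Corollary}\label{channel}
If $t_0,\ldots,t_s$ is a channel and $F_1$ does not own $t_0$, then $F_s$ owns
$t_s$.
\end{Corollary}

\begin{proof}
The only triangles of $F_i$ containing $t_{i-1}\cap t_i$ are $t_{i-1}$ and
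$t_i$. So if $F_i$ does not own $t_{i-1}$, it owns $t_i$ by Lemma \ref{own},
and then $F_{i+1}$ does not own $t_i$.
\end{proof}

A shelling of a complex gives a partition, in which $R_F$ is the smallest face
of $F$ not contained in an earlier facet. The next fact is well known.

\begin{Lemma}\label{extend}
Every shelling of a subdisc $D$ of a triangulated disc $\Gamma$ extends to a
shelling of $\Gamma$.
\end{Lemma}

\begin{proof}
Suppose that $D\neq\Gamma$ and no triangle can be appended. Then each triangle
$t\notin D$ with an edge in $D$ meets $D$ exactly in this edge and the opposite
vertex. Hence $D\cup t$ encloses a region of $\Gamma$. A triangle of this
region with an edge in $D$ encloses a smaller region. This cannot go on
forever.
\end{proof}

We shall subdivide certain triangles $a_1a_2a_3$ by means of six new interior
vertices $b_i,c_i$, where indices are read modulo $3$. The \emph{clause
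subdivision} consists of $c_1c_2c_3$ and the twelve triangles
\[
b_ic_ic_{i+1},\qquad b_ib_{i+1}c_{i+1},\qquad a_ib_ib_{i+1},\qquad
a_ia_{i+1}b_{i+1}\qquad(i=1,2,3).
\]

\begin{Lemma}\label{clause}
Let $\Gamma$ be obtained from a triangulated disc $\Gamma_0$ by clause
subdivisions of some, but not all, of its triangles. In each subdivided
triangle select one index. Then $\Gamma$ has a shelling such that
$R_{b_ic_ic_{i+1}}=\{c_i\}$ for the two other indices $i$ of each subdivided
triangle.
\end{Lemma}

\begin{proof}
Choose a shelling of $\Gamma_0$ which begins with an undivided triangle. We
refine it step by step. Suppose the next triangle $a_1a_2a_3$ is subdivided; by
symmetry let the selected index be $3$. The triangle meets the disc $D$ built
so far in one or two edges. We first append
\begin{align*}
&a_1a_2b_2,\ a_2b_2b_3 &&\text{if } a_1a_2\in D,\\
&a_2a_3b_3,\ a_2b_2b_3 &&\text{if } a_1a_2\notin D \text{ and } a_2a_3\in D,\\
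&a_3a_1b_1,\ a_1b_1b_2,\ a_1a_2b_2,\ a_2b_2b_3 &&\text{otherwise.}
\end{align*}
In the last case $a_2\notin D$. Hence each of these triangles is attached along
an edge and brings a new vertex. Next we append
\[
b_2b_3c_3,\qquad b_2c_2c_3,\qquad b_1b_2c_2,\qquad b_1c_1c_2.
\]
The smallest new faces are $c_3$, then $c_2$, then $b_1$ (or $b_1c_2$ in the
last case), and then $c_1$. By Lemma \ref{extend} the remaining triangles of
the subdivision can now be appended in some order.
\end{proof}

\section{Partitionability of balls is NP-complete}

We use the following result of de Berg and Khosravi \cite{BK}, which is also
the starting point of \cite{PT}. Satisfiability is NP-complete for formulas
with at most three literals per clause which come with a plane drawing of their
incidence graph of the following kind. The variables lie on a line, each clause
has only positive or only negative literals, and the clauses and their edges
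lie above or below the line accordingly.

Let $\varphi$ be such a formula. By repeating literals and drawing parallel
edges, we may assume that each clause contains exactly three occurrences of
literals. Around each variable the positive occurrences are consecutive, and so
are the negative ones. We construct a complex $\Delta_\varphi$ in three steps.

\medskip
\emph{The disc.} Replace each clause by a triangle $a_1a_2a_3$. Replace a
variable with $k$ positive and $l$ negative occurrences by the cone with apex
$f$ over the path
\[
v_{2l},\ldots,v_1,v_0,u_0,u_1,\ldots,u_{2k}.
\]
These pieces have pairwise disjoint vertex sets. Following the order in the
drawing, assign the edges $u_{2j-1}u_{2j}$ to the positive occurrences of the
variable and the edges $v_{2j-1}v_{2j}$ to the negative ones. Likewise assign
the edges $a_ia_{i+1}$ to the three occurrences in a clause. Join the two edges
assigned to an occurrence by a quadrilateral, cut into two triangles, which
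follows the corresponding edge of the drawing.

The result is a triangulated surface in the plane. Join its components by
further quadrilaterals and cone off the holes. This gives a triangulated disc
$\Gamma_0$. Apply the clause subdivision to all clause triangles, and call the
result $\Gamma$. We begin with the $3$-ball $o*\Gamma$, where $o$ is a new
vertex.

\medskip
\emph{The caps.} For each variable attach the tetrahedron $qfu_0v_0$, where $q$
is a new vertex. For the occurrence belonging to $a_ia_{i+1}$, let $D$ be the
disc formed by its quadrilateral and the triangle $a_ia_{i+1}b_{i+1}$. Attach
the cone $p*D$, where $p$ is a new vertex. We call these cones \emph{caps}.

\medskip
\emph{The bridges.} Consider the $j$th positive occurrence of a variable. Let
it belong to the edge $a_ia_{i+1}$ of a clause, and let $p$ be the apex of its
cap. We attach two copies of $\Sigma$ along $\Lambda$, with the following
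vertices:
\[
\begin{array}{l|cccccc}
 & x & x' & y & y' & z & w\\ \hline
\text{inner bridge} & c_i & b_{i+1} & p & b_i & c_{i+1} & a_i\\
\text{outer bridge} & q & u_{2j-1} & p & f & u_{2j-2} & u_{2j}
\end{array}
\]
For negative occurrences replace $u$ by $v$. The outer bridges of a literal are
attached in the order $j=1,2,\ldots$

\medskip
This completes the construction, which clearly takes polynomial time.

\begin{Lemma}\label{isball}
The complex $\Delta_\varphi$ is a $3$-ball. Its boundary contains the vertex
$o$, the edges $c_ic_{i+1}$, all edges of a cap which contain its apex, and the
edges $xy'$, $xy$, $x'y$ of every bridge.
\end{Lemma}

\begin{proof}
No triangle occurs in two attaching discs. Each triangle of an attaching disc
lies in $\Gamma$, or is a side triangle of a cap, or is the triangle $xy'w$ of
the preceding outer bridge. So it is a boundary triangle at the time it is
used. The chords of the inner and the outer bridge are
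\[
c_ib_{i+1},\ c_ia_i,\ c_ip,\ pb_i,\ pc_{i+1}\qquad\text{and}\qquad
qu_{2j-1},\ qu_{2j},\ qp,\ pf,\ pu_{2j-2}.
\]
None of them is an edge of the complex to which the bridge is attached. Hence
the bridge meets that complex exactly in $\Lambda$. Thus each step glues two
$3$-balls along a disc in their boundaries, and the result is a $3$-ball.

A face leaves the boundary only if it is interior to an attaching disc. No
attaching disc contains $o$. The interior edges of the attaching discs all
belong to $\Gamma$, and none of them is of the form $c_ic_{i+1}$ or $b_ic_i$.
Every other edge listed in the lemma contains an apex $p$ or $q$, and lies in
the boundary when it first appears.
\end{proof}

\begin{Proposition}\label{sound}
If $\Delta_\varphi$ is partitionable, then $\varphi$ is satisfiable.
\end{Proposition}

\begin{proof}
Fix a partition. Declare a variable true if its cap $qfu_0v_0$ does not own
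$qfu_0$, and false otherwise. Since $qf$ is a boundary edge, Lemma \ref{own}
shows that the variable is false whenever the cap does not own $qfv_0$.

Consider a clause. By Lemma \ref{own}, applied to the vertex $o$, the facet
$oc_1c_2c_3$ owns $oc_ic_{i+1}$ for some $i$. We show that the occurrence
belonging to $a_ia_{i+1}$ is true. Suppose it is the $j$th positive occurrence
of its variable. Concatenate the following sequences, each of which begins
where the preceding one ends:
\begin{enumerate}
\item $oc_ic_{i+1},\ b_ic_ic_{i+1}$;
\item $xy'z,\ xyy',\ xx'y,\ x'yw$ in the inner bridge;
\item $pa_ib_{i+1},\ pa_ia_{i+1},\ pe,\ pu_{2j-1}u_{2j}$ in the cap, where $e$
is the diagonal of the quadrilateral;
\item $x'yw,\ xx'y,\ xyy',\ xy'z$ in the outer bridge;
\item $xy'w,\ xx'y',\ xyy',\ xy'z$ in each of the outer bridges number
$j-1,\ldots,1$ of the same literal.
\end{enumerate}
By Lemma \ref{isball} this is a channel. It ends in $qfu_0$, and its first
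facet $ob_ic_ic_{i+1}$ does not own $oc_ic_{i+1}$. By Corollary \ref{channel}
the triangle $qfu_0$ is owned by a facet of a bridge. So the variable is true.
For a negative occurrence the channel ends in $qfv_0$, and the variable is
false.
\end{proof}

\begin{Proposition}\label{complete}
If $\varphi$ is satisfiable, then $\Delta_\varphi$ is partitionable.
\end{Proposition}

\begin{proof}
The complex $\Delta_\varphi$ is the disjoint union of $o*\Gamma$, the caps
without their bases, and the sets $\Sigma\setminus\Lambda$ of the bridges. We
move some intervals between these parts so that each part becomes
partitionable.

Fix a satisfying assignment, and select one true occurrence in each clause.
Give the bridges the following sets from Proposition \ref{bridge}.
\begin{itemize}
\item The last outer bridge of a true literal gets the set (a), and its other
outer bridges get (b). The interval removed in (b) is exactly the one added to
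the next bridge. Altogether these bridges, if there are any, take $[q,qfu_0]$
or $[q,qfv_0]$ from the cap of the variable.
\item Each outer bridge of a false literal gets (c), and so does the inner
bridge of each selected occurrence. Such a bridge takes an interval $[p,pe]$
from the cap of its occurrence, where $e$ is a boundary edge of the base.
\item The other two inner bridges of each clause get (a). Such a bridge takes
$[c_i,b_ic_ic_{i+1}]$ from $o*\Gamma$.
\end{itemize}

Since selected occurrences are true, each cap loses at most one interval. Let
$s*D$ be a cap. A shelling of $D$ gives the partition of $(s*D)\setminus D$
into the intervals $[sR_t,st]$. If the cap loses $[s,se]$, begin the shelling
with the triangle $t=e\cup\{v\}$ containing $e$, and replace the first interval
$[s,st]$ by $[sv,st]$.

Finally take the shelling of $\Gamma$ given by Lemma \ref{clause}. The
intervals $[R_t,ot]$ partition $o*\Gamma$. If $[c_i,t]$ has been taken away,
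where $t=b_ic_ic_{i+1}$, then $R_t=\{c_i\}$, and we replace $[c_i,ot]$ by
$[oc_i,ot]$.
\end{proof}

We now obtain the main result.

\begin{Theorem}\label{balls}
For every $d\geq3$, partitionability is NP-complete for triangulated $d$-balls.
In particular it is NP-complete for $d$-dimensional pseudomanifolds, and for
$d$-dimensional complexes which are Cohen--Macaulay over every field.
\end{Theorem}

\begin{proof}
For $d=3$ combine Lemma \ref{isball} with Propositions \ref{sound} and
\ref{complete}. For larger $d$ take cones. A partition of a complex extends to
its cone, and a partition of the cone induces one of the link of the apex.
\end{proof}

\begin{Remark}
The bound $d\geq3$ is sharp for pseudomanifolds, because a $2$-dimensional
pseudomanifold $\Delta$ is partitionable if and only if $\chi(\Delta)\geq1$.

Indeed, in a partition $\chi(\Delta)-1$ counts the intervals $[F,F]$.
Conversely, $\Delta$ arises from a connected surface by identifying vertices,
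and each identification lowers $\chi$ by one. So if $\chi(\Delta)\geq 1$, then
$\Delta$ is a disc, a sphere, a projective plane, or a sphere with two vertices
$v,v'$ identified. The first two are shellable, and the third is partitionable
by \cite{Sa}. In the last case shell the disc obtained by deleting $v$ from the
sphere. Then add the intervals $[vw_i,vw_iw_{i+1}]$, where $w_1,w_2,\ldots$ is
the link of $v$ in cyclic order.
\end{Remark}

\section{Stanley depth in fifteen variables and polarizations}

We now reduce from $3$-colorability of graphs, which is NP-complete \cite{GJ}.

For a set $U$ of monomials of $S_r$ and $n\geq1$, let $U^{[n]}$ be the set of
monomials which fall into $U$ when all exponents are divided by $n$ and rounded
down. Then $G_r^{[n]}$ is the monomial basis of the module obtained from
$J_r/I_r$ by substituting $v^n$ for each variable $v$. This substitution is
finite and flat, so the module is Cohen--Macaulay of dimension $2$ by Lemma
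\ref{filtration}. If $U$ is a Stanley space of dimension $2$, then $U^{[n]}$ is
a finite disjoint union of such spaces.

Let $S=S_1\otimes_K S_3$, where the variables of $S_1$ are now written
$\bar x,\bar w,\bar y,\bar z$. This ring has $12$ variables. We shall consider
sets $B=uG_r^{[n]}$, with $r\in\{1,3\}$ and $u$ a monomial of $S$. The
\emph{cells} of $B$ are the finite sets
\[
B(v)=u\{v\}^{[n]},\qquad v\in\{x,y_1,\ldots,y_r\},
\]
with bars if $r=1$. The cell $B(v)$ consists of multiples of $uv^n$. By Lemma
\ref{options}, the set $B\cup B(v)$ is a finite disjoint union of Stanley
spaces of dimension $2$.

Let $H$ be a graph with $m$ vertices and at least one edge. Take two copies of
$H$, on $\{0,\ldots,m-1\}$ and on $\{m,\ldots,2m-1\}$, and number the edges of
their union $e=1,\ldots,N$. For a vertex $j$, an edge $e$ and $k=1,2,3$ set
\[
\alpha_j=\bar x^{\,j}\bar y^{\,2m-1-j},\qquad \gamma_0=x^{2N-1},\qquad
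\gamma_{k,e}=x^{N-e}y_k^{N+e-1}.
\]
The following sets will be called \emph{blocks}:
\[
V_j=\alpha_jG_3^{[N]},\qquad W=\gamma_0G_1^{[m]},\qquad
E_{k,e}=\gamma_{k,e}\gcd(\alpha_i,\alpha_j)\,G_1^{[j-i]},
\]
where in the last case $i<j$ are the ends of $e$. From the definitions we read
off:
\begin{enumerate}
\item[(i)] $\alpha_j\gamma_0\in V_j(x)$, and $\alpha_j\gamma_{k,e}\in V_j(y_k)$
for all $e$;
\item[(ii)] $\alpha_j\gamma_0$ lies in $W(\bar y)$ if $j<m$, and in $W(\bar x)$
if $j\geq m$;
\item[(iii)] the least elements of the two cells of $E_{k,e}$ are
$\alpha_i\gamma_{k,e}$ and $\alpha_j\gamma_{k,e}$.
\end{enumerate}

Let $\mathcal G$ be the union of the blocks. Let $\mathcal B$ be the set of
monomials outside $\mathcal G$ which divide an element of $\mathcal G$.

\begin{Lemma}\label{apart}
No element of a block divides an element of another block or of a cell of
another block. The set $\mathcal B$ is closed under taking divisors, and it
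contains all cells.
\end{Lemma}

\begin{proof}
The $\alpha$'s are distinct monomials of degree $2m-1$, and the $\gamma$'s are
distinct monomials of degree $2N-1$. The elements of $V_j$ and of its cells
have barred part $\alpha_j$. The elements of any other block and of its cells
have as unbarred part the $\gamma$ of that block. On the other hand, the
elements of $V_j$ have unbarred degree $\geq2N$, and those of $W$ and $E_{k,e}$
have barred degree $\geq2m$. The first assertion follows.

If $f\mid u\mid f'$ with $f,f'\in\mathcal G$, then $f$ and $f'$ lie in the same
block, and hence so does $u$. Therefore $\mathcal B$ is closed under taking
divisors. An element $u$ of a cell $B(v)$ lies in no block, while $uv^n\in B$.
So $u\in\mathcal B$.
\end{proof}

Let $g=6(m+N)$. For a monomial $u\in S$, let $Z_u$ be the set of variables
whose exponent in $u$ is at least $g$. Membership in $\mathcal G$ or
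$\mathcal B$ does not change when these exponents are replaced by $g$. As the
blocks have dimension $2$, we have $|Z_u|\leq2$ for
$u\in\mathcal G\cup\mathcal B$. Moreover $Z_u=\emptyset$ if $u$ lies in a cell.

Let $S'=S[t_1,t_2,t_3]$. The set
\[
\mathcal G\ \cup\ \{ut^b:\ u\in\mathcal B,\ b\in\mathbb N^3,\ |Z_u|+|\supp b|\leq2\}
\]
is closed under taking divisors. Let $L_H\subset S'$ be the ideal spanned by
the remaining monomials. The second part of this set is a skeleton of the kind
studied in \cite{HJZ}. The generators of $L_H$ have exponents $\leq g$, so they
can be listed in polynomial time. For $u\in\mathcal B$ with all exponents
$\leq g$ put
\[
\Phi_u=\{ft^b:\ f\in uK[Z_u],\ |\supp b|\leq2-|Z_u|\}.
\]
The blocks and the sets $\Phi_u$ partition the monomials outside $L_H$.

\begin{Lemma}\label{CM}
Each block spans a submodule of $S'/L_H$, and $S'/L_H$ is Cohen--Macaulay of
dimension $2$.
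\end{Lemma}

\begin{proof}
By Lemma \ref{apart}, a multiple of an element of a block lies in the same
block or in $L_H$. So the blocks span a direct sum of submodules, each
Cohen--Macaulay of dimension $2$. Adjoin the sets $\Phi_u$ in order of
decreasing degree of $u$. This gives a filtration with factors
$K[Z_u]\otimes_K K[t_1,t_2,t_3]/Q$, where $Q$ is generated by the squarefree
monomials of degree $3-|Z_u|$. These factors are also Cohen--Macaulay of
dimension $2$.
\end{proof}

Suppose that $S'/L_H$ has a Stanley decomposition into spaces of dimension $2$.
We say that a block \emph{claims} a monomial if the space containing the
monomial meets the block. A Stanley space is closed under least common
multiples, so by Lemma \ref{CM} it meets at most one block. Hence no monomial
is claimed by two blocks.

\begin{Lemma}\label{claim}
In this situation let $B=uG_r^{[n]}$ be a block. Let $p_0\in B(x)$ and
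$p_k\in B(y_k)$ for $k=1,\ldots,r$, and assume that $p_k$ differs from $p_0$
only in the exponents of $x$ and $y_k$. Then $B$ claims one of
$p_0,\ldots,p_r$.
\end{Lemma}

\begin{proof}
For $f\in B$ let $Y(f)$ be the pair of variables of the space containing $f$.
Then $fK[Y(f)]\subseteq B$. The generators of $I_r$ therefore force
\begin{align*}
Y(p_0w^n)&=\{x,w\}, & Y(p_0x^n)&\in\{\{x,w\},\{x,y_1\},\ldots,\{x,y_r\}\},\\
Y(p_kz_k^n)&=\{y_k,z_k\}, & Y(p_ky_k^n)&\in\{\{y_k,z_k\},\{x,y_k\}\}.
\end{align*}
Suppose that $Y(f)=Y(f')$ and that $f,f'$ differ only in these two variables.
Then their spaces both contain $\lcm(f,f')$. So they coincide and contain
$\gcd(f,f')$.

It follows that $B$ claims $p_0$ if $Y(p_0x^n)=\{x,w\}$. Otherwise
$Y(p_0x^n)=\{x,y_k\}$ for some $k$. If $Y(p_ky_k^n)=\{y_k,z_k\}$, then $B$
claims $p_k$. In the remaining case one space with variables $x,y_k$ contains
$p_0x^n$ and $p_ky_k^n$. Their greatest common divisor divides $p_0$, so this
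space contains $p_0$.
\end{proof}

\begin{Theorem}\label{fifteen}
One has $\sdepth S'/L_H=2$ if and only if $H$ is $3$-colorable. Consequently
the inequality $\sdepth S'/L\geq\depth S'/L$ is NP-complete to decide for
monomial ideals $L$ in $15$ variables such that $S'/L$ is Cohen--Macaulay of
dimension $2$.
\end{Theorem}

\begin{proof}
Assume $\sdepth S'/L_H=2$. By (ii) and Lemma \ref{claim}, the block $W$ claims
$\alpha_i\gamma_0$ or $\alpha_j\gamma_0$ whenever $i<m\leq j$. Hence it claims
$\alpha_j\gamma_0$ for all vertices $j$ of one of the two copies of $H$.

For each such $j$ there is a color $c(j)\in\{1,2,3\}$ such that $V_j$ claims
$\alpha_j\gamma_{c(j),e}$ for all $e$. Otherwise we could choose for every $k$
a monomial $p_k=\alpha_j\gamma_{k,e_k}$ which $V_j$ does not claim. Together
with $p_0=\alpha_j\gamma_0$, these would contradict Lemma \ref{claim}. Now let
$e=\{i,j\}$ be an edge of this copy. By (iii) and Lemma \ref{claim}, the block
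$E_{k,e}$ claims $\alpha_i\gamma_{k,e}$ or $\alpha_j\gamma_{k,e}$. So
$c(i)=c(j)=k$ is impossible, and $c$ is a proper coloring.

Conversely let $c$ be a proper $3$-coloring of both copies. Choose the cell
$V_j(y_{c(j)})$ of $V_j$, and either cell of $W$. For $E_{k,e}$ choose the cell
with least element $\alpha_i\gamma_{k,e}$, where $i$ is an end of $e$ with
$c(i)\neq k$.

The chosen cells are pairwise disjoint. Indeed, cells of different $V_j$ have
different barred parts, and cells of two other blocks have different unbarred
parts. By (i), a monomial common to $V_j(y_{c(j)})$ and another chosen cell
would be some $\alpha_j\gamma_{c(j),e}$, lying in the cell of $E_{c(j),e}$.
Then $\alpha_i\mid\alpha_j$ for the chosen end $i$. Hence $i=j$, contrary to
$c(i)\neq c(j)$.

Each block together with its chosen cell is a finite disjoint union of Stanley
spaces of dimension $2$. What is left consists of sets $\Phi_u$, and of sets
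$\Phi_u\setminus\{u\}$ with $Z_u=\emptyset$. The latter are the disjoint unions
\[
ut_1K[t_1,t_2]\ \cup\ ut_2K[t_2,t_3]\ \cup\ ut_3K[t_3,t_1].
\]
For $|Z_u|=0,1,2$, respectively, $\Phi_u$ is the disjoint union
\begin{gather*}
uK[t_1,t_2]\ \cup\ ut_3K[t_2,t_3]\ \cup\ ut_1t_3K[t_1,t_3],\\
uK[Z_u,t_1]\ \cup\ ut_2K[Z_u,t_2]\ \cup\ ut_3K[Z_u,t_3],\qquad\text{or}\qquad uK[Z_u].
\end{gather*}
Thus $\sdepth S'/L_H=2$.

Finally, by \cite{HVZ} the Stanley depth is attained by a partition into
intervals of the poset of monomials outside $L$ which divide the least common
multiple of the generators. In $15$ variables this poset has polynomial size,
so the problem is in NP.
\end{proof}

The \emph{codimension} of a $(d-1)$-dimensional complex with $n$ vertices is
$n-d$. Polarization now yields our last result.

\begin{Theorem}\label{codim}
For every $c\geq13$, partitionability is NP-complete for complexes of
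codimension $c$ which are Cohen--Macaulay over every field.
\end{Theorem}

\begin{proof}
Let $\Delta_H$ be the complex with Stanley--Reisner ideal $L_H^p$. Polarization
preserves the height and the Cohen--Macaulay property, and $L_H$ contains no
variable. So by Lemma \ref{CM}, $\Delta_H$ is Cohen--Macaulay of codimension
$13$ over every field. By \cite[Proposition 3.8]{SJ} its facets are in explicit
bijection with the facets of the multicomplex of $L_H$. There are at most
$\binom{15}{2}g^{13}$ of these, and they can be listed in polynomial time.

Ichim, Katth\"an and Moyano-Fern\'andez \cite[Corollary 4.4]{IKM} proved that
the difference $\sdepth-\depth$ does not change under polarization. Hence, by
\cite[Corollary 4.5]{HJY} and Theorem \ref{fifteen}, $\Delta_H$ is
partitionable if and only if $H$ is $3$-colorable.

For $c>13$ take suspensions. A suspension raises the codimension by one and
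preserves the Cohen--Macaulay property. It does not affect partitionability,
which passes to joins and links.
\end{proof}

\begin{Remark}
Cohen--Macaulay complexes of codimension $\leq2$ are always partitionable
\cite{HJY}. We do not know the least codimension for which Theorem \ref{codim}
holds. Nor do we know whether Theorem \ref{balls} holds for spheres, since
Lemma \ref{own} needs a boundary.
\end{Remark}

\end{document}
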